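# Clustering consistency with Dirichlet process mixtures beyond finite mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

Dirichlet process mixtures are designed for populations with infinitely many components, yet their clusters are understood mainly when the true mixture is finite. We consider Gaussian location mixtures on the line, with a compactly supported true mixing measure of infinite support, and determine exactly when the posterior recovers the clustering. Every true cluster is asymptotically covered by at most two posterior clusters. It is covered by one if and only if an explicit sequence, built from the orthogonal polynomials of the true mixing measure, tends to zero. This holds when the other components within distance $r$ have mass $o(r^2)$, and the exponent is sharp. Consistency can fail although the model is well specified and identifiable. In an explicit example the posterior cuts a large cluster into equal halves along a subsequence of sample sizes, whatever the prior on the concentration parameter. Such splitting is generic among discrete mixing measures in the sense of Baire.

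**Key Words:** Bayesian nonparametrics; Canonical moments; Clustering; Consistency; Dirichlet process mixture; Gauss quadrature.

## 1 Introduction

The Dirichlet process mixture (Ferguson, 1973; Lo, 1984) serves two purposes. It estimates a density, at a nearly parametric rate when the truth is a compactly supported Gaussian mixture (Ghosal and van der Vaart, 2001). It also clusters the observations through ties among their latent parameters. A usual reason for preferring it to a finite mixture is that the population may contain infinitely many groups.

The frequentist theory of its clusters has nevertheless focused on finite mixtures. Miller and Harrison (2013, 2014) showed that the number of clusters is then inconsistent for a fixed concentration parameter. Ascolani, Lijoi, Rebaudo and Zanella (2023) proved that a prior on this parameter restores consistency for separated kernels of bounded support. For smooth location kernels, Ascolani (2026) showed that the extra clusters are small and that each true component is matched by exactly one posterior atom. These results suggest that the large clusters can be trusted, and that the remaining difficulty comes from fitting an infinite model to a finite truth.

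For infinite mixtures, the mixing measure is consistent in Wasserstein distance (Nguyen, 2013). Nguyen, Le, Bariletto and Ho (2026) obtain sharp rates for the mass, centre and spread of the cell around an isolated atom. Neither result determines the clustering, because an atom is close in all these senses to several nearby atoms that share its mass. Doob's theorem gives consistency at prior-almost every mixing measure, without identifying the exceptions.

Here we settle the question for Gaussian location mixtures on a compact interval. We prove that a true cluster never breaks into more than two pieces, and we give a necessary and sufficient condition for it to remain whole. The condition holds for isolated atoms and for spike-and-slab measures, but it fails for simple geometric mixtures and for generic discrete ones. The failure affects a fixed fraction of the sample, and a prior on the concentration parameter need not remove it. It is an analogue for clustering of the generic inconsistency of Freedman (1965), with the difference that the density and the mixing measure are consistently estimated throughout.

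## 2 Dirichlet process mixtures and random partitions

Let $\Theta=[\theta_-,\theta_-+L]$, let $\phi$ be the standard normal density, and write $f_G(x)=\int\phi(x-\theta)G(d\theta)$. The model is

$$
X_i\mid\theta_i\overset{\rm ind}{\sim}N(\theta_i,1),\qquad \theta_i\mid G\overset{\rm iid}{\sim}G,\qquad G\mid\alpha\sim \mathrm{DP}(\alpha,Q_0),\qquad \alpha\sim\pi. \tag{1}
$$

The data are independent draws from $f_0=f_{G_0}$. Limits of random quantities are in probability, with the data drawn from $f_0$ and $G$ drawn from the posterior.

Given $G$ and the data, the $\theta_i$ are independent with laws proportional to $\phi(X_i-\theta)G(d\theta)$. Their ties define a random partition. Taking $G=G_0$ gives the *oracle* law of this partition. We say that the *clustering is consistent* at $G_0$ if, for every fixed $k$, the total variation distance between the posterior and oracle laws of the partition of $\{1,\dots,k\}$ tends to zero. For $k=2$ this concerns the entries of the posterior similarity matrix,

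$$
\mathrm{pr}(\theta_1=\theta_2\mid X_{1:n})=E\{\mathrm{sim}(G)\mid X_{1:n}\},\qquad
\mathrm{sim}(G)=\sum_\theta G(\{\theta\})^2\frac{\phi(X_1-\theta)\phi(X_2-\theta)}{f_G(X_1)f_G(X_2)} .
$$

Let $\theta$ be an atom of $G_0$ with mass $w$. The posterior is weakly consistent, so $G(I_n)\to w$ for $I_n=[\theta-\epsilon_n,\theta+\epsilon_n]$ whenever $\epsilon_n\to0$ slowly enough. Let $w_{1,n}\ge w_{2,n}$ be the two largest masses of $G$ in $I_n$. Another such choice of $\epsilon_n$ changes them by a vanishing amount.

## 3 Main consistency results

We use the following assumptions.

- **A1.** $Q_0$ has a strictly positive Lipschitz density $q_0$ on $\Theta$.
- **A2.** The support of $G_0$ is infinite and lies in the interior of $\Theta$.
- **A3.** $\pi$ is concentrated on a compact subset of $(0,\infty)$. A fixed $\alpha$ is a special case.

The measure $G_0$ may have both discrete and continuous parts. Finite support is covered by Ascolani (2026).

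### 3.1 General consistency result

Let $P_k$ be the monic orthogonal polynomials of $G_0$, and let $h_k=\int P_k^2\,dG_0$. Define

$$
\Sigma_K=\sum_{k<K}\frac{P_k'(\theta)^2}{h_k},\qquad
D_K^2=\frac{P_K'(\theta)^2+P_{K-1}'(\theta)^2}{P_K(\theta)^2+P_{K-1}(\theta)^2},\qquad
\Lambda_K(\theta)=\frac{\Sigma_K}{D_K^2}.
$$

**Theorem 1.** *Assume A1–A3, and let $\theta$ be an atom of $G_0$ with mass $w$.*

1. *It always holds that $w_{1,n}+w_{2,n}\to w$.*
2. *We have $w_{1,n}\to w$ if and only if $\Lambda_K(\theta)\to0$ as $K\to\infty$. Otherwise $w_{2,n}$ is bounded away from zero in probability along a deterministic subsequence.*
3. *If $\limsup_K\Lambda_K(\theta)=\infty$, then $w_{1,n}$ and $w_{2,n}$ both tend to $w/2$ along a deterministic subsequence.*

The criterion involves neither the base measure nor the concentration parameter. For partitions it has the following consequence.

**Corollary 1.** *Under A1–A3,*

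$$
\tfrac12\,\mathrm{sim}(G_0)-o_P(1)\le \mathrm{pr}(\theta_1=\theta_2\mid X_{1:n})\le \mathrm{sim}(G_0)+o_P(1).
$$

*The clustering is consistent at $G_0$ if and only if $\Lambda_K(\theta)\to0$ at every atom $\theta$.*

Thus the posterior never merges true clusters in the limit, and it underestimates a co-clustering probability by a factor of at most two.

### 3.2 Consistency on specific examples

**Theorem 2.** *Under A2, an atom $\theta$ satisfies $\Lambda_K(\theta)\to0$ in each of the following cases.*

1. *$G_0\{x:0<|x-\theta|\le r\}=o(r^2)$ as $r\to0$.*
2. *$G_0=w\delta_\theta+G_1$, where $G_1$ is supported on a compact interval with $\theta$ in its interior and has a strictly positive Lipschitz density there.*

In particular, the clustering is consistent whenever all atoms are isolated in the support. To see that $o(r^2)$ cannot be replaced by $O(r^2)$, let $0<w,\rho<1$, suppose that $[-1,1]$ lies in the interior of $\Theta$, and take

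$$
G_0=w\delta_0+\frac{(1-w)(1-\rho)}2\sum_{i\ge0}\rho^i(\delta_{2^{-i}}+\delta_{-2^{-i}}). \tag{2}
$$

**Theorem 3.** *Assume A1. Under A3, the clustering is consistent at (2) if and only if $\rho<1/4$. If $\rho>1/4$, then for every probability measure $\pi$ on $(0,\infty)$ the masses $w_{1,n},w_{2,n}$ at the atom $0$ tend to $w/2$ along a deterministic subsequence.*

The last statement includes all the priors considered by Ascolani et al. (2023). Since $w$ may be close to one, the split can involve almost the whole sample.

The example is typical in a topological sense. Parametrize discrete measures $\sum_iw_i\delta_{\theta_i^0}$ by a strictly positive probability vector, with the $\ell^1$ topology, and a sequence of interior points of $\Theta$, with the product topology. This is a Polish space.

**Theorem 4.** *Outside a meagre subset of this space, $\limsup_K\Lambda_K(\theta)=\infty$ at every atom. Under A1 and A3, every true cluster is then halved along some subsequence.*

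## 4 Methodology and proof technique

### 4.1 The prior in canonical moments

The canonical moment $p_k$ of a probability measure on $\Theta$ is the relative position of its $k$th moment among the values compatible with the preceding ones. Write $\bar p_k=1-p_k$. The possible values form an interval of length $L^k\prod_{j<k}p_j\bar p_j$, and measures of infinite support correspond homeomorphically to points of $(0,1)^{\mathbb N}$ (Dette and Studden, 1997). Put $\zeta_0=0$, $\zeta_1=p_1$ and $\zeta_k=\bar p_{k-1}p_k$. The recurrence $P_{j+1}=(z-b_j)P_j-a_j^2P_{j-1}$ has coefficients

$$
b_j=\theta_-+L(\zeta_{2j}+\zeta_{2j+1}),\qquad a_j^2=h_j/h_{j-1}=L^2\zeta_{2j-1}\zeta_{2j}.
$$

They are the entries of the Jacobi matrix of the measure. Let $G^{(K)}$ be the measure with canonical moments $(p_{2K+1},p_{2K+2},\dots)$. Let $\beta_k$ denote the $\mathrm{Beta}(\alpha+1,\alpha+1)$ law for odd $k$ and the $\mathrm{Beta}(\alpha,\alpha+2)$ law for even $k$, as well as their densities.

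**Proposition 1.** *Assume A1 and let $G\sim\mathrm{DP}(\alpha,Q_0)$. The law of $(p_1,\dots,p_{2K},G^{(K)})$ lies within a factor $e^{C(1+\alpha)}$ of a probability measure*

$$
e^{-U_K(p_1,\dots,p_{2K-1})}\prod_{k\le2K}\beta_k(p_k)\,dp_k\ \otimes\ \mathrm{DP}(\alpha,Q_0),
$$

*where $|U_K(p)-U_K(\check p)|\le C(1+\alpha)\sum_k|p_k-\check p_k|^{1/4}$ and $C$ does not depend on $K$ or $\alpha$. The same holds for $sG/\int s\,dG$, uniformly over functions $s$ with $|\log s|$ bounded by a given constant.*

The link between Dirichlet processes and Jacobi matrices is due, for special base measures, to Nakano, Trinh and Trinh (2026). Proposition 1 uses their idea with a general base measure.

### 4.2 The posterior as a quadrature rule

The data determine the canonical moments up to a critical index $m$, and the later ones keep their prior law up to a bounded factor. This statement is accurate only after $G$ is multiplied by a smooth weight $s$, which is constructed in Section S.4. Near an atom, a posterior draw then behaves like a quadrature rule for the weighted truth, with about $m/2$ nodes and one random parameter. Such a rule can put two nodes near an atom, as observed for Gauss rules by Denisov and Simon (2003). The next lemma describes how the mass is divided.

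**Lemma 1.** *Let $H_n$ be a probability measure with $k_n$ atoms, located at the zeros of a polynomial $N_n$ of degree $k_n$. Suppose that its moments converge to those of a compactly supported $H$ with $H(\{0\})=w>0$, and that $H_n(I_n)\to w$ for intervals $I_n$ shrinking to $0$. Suppose also that*

$$
\sup_{\deg\psi<k_n}\frac{\psi(0)^2}{\int\psi^2dH_n}\to\frac1w .
$$

*Define*

$$
\Sigma(H_n)=\sup_{\deg\psi<k_n}\frac{\psi'(0)^2}{\int\psi^2dH_n},\qquad \Lambda(H_n)=\Sigma(H_n)\frac{N_n(0)^2}{N_n'(0)^2}\in[0,\infty].
$$

*Then the two largest masses of $H_n$ in $I_n$ are $\frac w2\big[1\pm\{1+4w\Lambda(H_n)\}^{-1/2}\big]+o(1)$.*

The splitting has a simple explanation. Small components on both sides of a large one contribute some variance. At certain sample sizes the data detect this variance but cannot resolve its source. Two nearby atoms then explain it more economically than three.

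## 5 Discussion

The negative results concern exact ties, and they have a simple remedy. One may regard two observations as clustered when $|\theta_i-\theta_j|\le(\log n)^{-1/4}$. Since the mixing measure contracts at rate $(\log n)^{-1/2}$ (Nguyen, 2013), the resulting similarity converges to $\mathrm{sim}(G_0)$ for every $G_0$.

We have treated a known variance and a compact interval. Theorem 1 also requires A3, and we do not prove its positive conclusions when $\alpha$ can approach zero or infinity. The bound of two pieces relies on the interlacing of quadrature nodes, and it is an open question what replaces it in higher dimensions.

# Supplementary material

Constants $c,C>0$ may change from line to line. They do not depend on $n$ or on the degrees of the polynomials. The symbols $\lesssim$ and $\asymp$ hide such constants. Standard facts about orthogonal polynomials are taken from Szegő (1975).

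## S.1 Proof of Proposition 1

Rescale $\Theta$ to $[0,1]$ and put $V(x)=-\log q_0(x)+2\alpha\int\log|x-y|\,q_0(y)\,dy$. The Hilbert transform is bounded on $L^2$, so $\|V'\|_2\le C(1+\alpha)$.

Draw $N$ points with density proportional to $\prod_{i<j}|x_i-x_j|^{2\gamma}\exp\{-\sum_iV(x_i)\}$, and attach independent $\mathrm{Dirichlet}(\gamma,\dots,\gamma)$ weights. If $N\gamma\to\alpha$, the empirical measure of the points satisfies a large deviation principle (García-Zelada, 2019). Its rate function is

$$
\mathrm{KL}(\mu\,|\,Q_0)-\alpha\iint\log|x-y|\,d(\mu-Q_0)(x)\,d(\mu-Q_0)(y).
$$

Both terms are nonnegative, so the empirical measure tends to $Q_0$. The weighted measure therefore converges in law to $\mathrm{DP}(\alpha,Q_0)$.

If $V$ is replaced by zero, the canonical moments of the weighted measure are independent (Killip and Nenciu, 2004), with

$$
p_{2j-1}\sim\mathrm{Beta}\{(N-j)\gamma+1,(N-j)\gamma+1\},\qquad p_{2j}\sim\mathrm{Beta}\{(N-j)\gamma,(N-j-1)\gamma+2\}.
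$$

Deleting the first $2K$ of them gives the same model with $N-K$ points. The potential multiplies the density by $\exp\{-\mathrm{tr}\,V(J)\}$, where $J$ is the Jacobi matrix.

Let $J_K$ be the leading $K\times K$ block of $J$, and let $J^{(K)}$ be the Jacobi matrix of the shifted sequence. Then $J$ and $J_K\oplus J^{(K)}$ differ in only one row and column. By interlacing, the two traces of $V$ differ by at most $2\|V'\|_1$. Taking $\gamma=\alpha/N$ and $N\to\infty$ proves the comparison, with $U_K=\mathrm{tr}\,V(J_K)+\text{const}$.

A change in one $p_k$ perturbs $J_K$ by a matrix of bounded rank and trace norm $O(|\Delta p_k|^{1/2})$. The difference of the eigenvalue counting functions is thus bounded and has $L^1$ norm $O(|\Delta p_k|^{1/2})$. Integrating it against $V'$ and applying Cauchy–Schwarz gives the bound on $U_K$.

Finally, the law of $sG/\int s\,dG$ has density $\exp(-\alpha\int\log s\,dQ_0)(\int s^{-1}dG)^{-\alpha}$ with respect to $\mathrm{DP}(\alpha,Q_0)$ (Tsilevich, Vershik and Yor, 2001). This density lies between $e^{-C\alpha}$ and $e^{C\alpha}$. ∎

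## S.2 Proof of Lemma 1

If $0$ is a node, its mass tends to $w$ and $\Lambda(H_n)=0$. Assume that it is not. Write $x_j,\lambda_j$ for the nodes and weights, $\mathcal L_j$ for the Lagrange polynomials, and $c_j=\mathcal L_j(0)$.

The function $k(x_j)=c_j/\lambda_j$ represents evaluation at $0$ in $L^2(H_n)$. For a fixed polynomial $\psi$ with $\psi(0)=1$, it follows that $\int(k-\psi/w)^2dH_n\to(\int\psi^2dH-w)/w^2$. Letting $\psi$ approximate the indicator of $\{0\}$ gives

$$
\sum_j\{c_j-\lambda_j1_{I_n}(x_j)/w\}^2/\lambda_j\to0. \tag{S.1}
$$

Let $x_-<0<x_+$ be the nodes adjacent to $0$, and put $v=|x_-|/(x_++|x_-|)$. The function $g(x)=\prod_{j\ne\pm}(1-x/x_j)$ is log-concave on $[x_-,x_+]$. Since $c_+=v/g(x_+)$, $c_-=(1-v)/g(x_-)$ and $g(0)=1$,

$$
v\log(v/c_+)+(1-v)\log\{(1-v)/c_-\}\le0 .
$$

Hence $c_++c_-\ge1$, which is an inequality of Erdős and Turán (1940). With (S.1), this shows that $c_++c_-\to1$, and that the sums of $|c_j|$ and of $c_j^2/\lambda_j$ over the other nodes vanish. Pinsker's inequality then gives $c_+=v+o(1)$. The two largest masses in $I_n$ are therefore $wv+o(1)$ and $w(1-v)+o(1)$. If there is no negative node, then $c_+\ge1$ directly, and the argument applies with $v=1$ and $c_-=0$.

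By symmetry assume $v\ge1/2$, so that $|x_+/x_j|\le1$ for all $j$. With $\varrho=N_n'(0)/N_n(0)$ we have $\mathcal L_j'(0)=c_j(\varrho+1/x_j)$. These derivatives sum to zero, and $\Sigma(H_n)=\sum_j\mathcal L_j'(0)^2/\lambda_j$. Consequently

$$
x_+\varrho=-\frac{2v-1}{v}+o(1),\qquad x_+^2\Sigma(H_n)=\frac{1-v}{wv}+o(1).
$$

Thus $\{1+4w\Lambda(H_n)\}^{-1}=(2v-1)^2+o(1)$. ∎

## S.3 Moment coordinates

Translate so that the atom under study is $0$, and let $\mathcal C$ be the circle $|z|=L+1$. Define

$$
e_k=P_{\lceil k/2\rceil}P_{\lfloor k/2\rfloor},\qquad r_0=1,\qquad r_k=h_{\lceil k/2\rceil-1}.
$$

Then $r_{k+1}\lesssim r_k$. By interlacing, $1\le|P_{j+1}/P_j|\le C$ on $\mathcal C$.

**Two perturbation bounds.** In this paragraph the polynomials belong to an arbitrary probability measure on $\Theta$ with infinite support. Let $F(z)=\int(z-\theta)^{-1}dG$, and let $F^{(K)}$ be the same transform of $G^{(K)}$. The continued fraction for $F$ gives

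$$
F=\mathcal G_{K-1}+\frac{h_{K-1}}{P_{K-1}(P_K-\tau P_{K-1})},\qquad
\tau(z)=\frac{a_K^2F^{(K)}(z)}{\bar p_{2K}+p_{2K}(z-\theta_--L\bar p_{2K-1})F^{(K)}(z)}. \tag{S.2}
$$

Here $\mathcal G_{K-1}$ is the transform of the Gauss rule with $K-1$ nodes, and $\mathcal G_0=0$. Both $\tau/a_K^2$ and $P_{K-1}/(P_K-\tau P_{K-1})$ are transforms of probability measures on $\Theta$, so their moduli on $\mathcal C$ lie in $[c,1]$. Two measures sharing $p_1,\dots,p_{2K-2}$ therefore satisfy

$$
|\Delta F|\lesssim h_{K-1}|P_{K-1}|^{-2}\big(|\Delta p_{2K-1}|+|\Delta p_{2K}|+|\Delta F^{(K)}|\big)\quad\text{on }\mathcal C. \tag{S.3}
$$

For any second measure, marked by a check, we have $(\check P_K,\check P_{K-1})^\top=\mathsf M_K(P_K,P_{K-1})^\top$ with a polynomial matrix satisfying

$$
\|\mathsf M_K-I\|\le h_{K-1}^{-1}\sum_{1\le k<2K}C^{2K-k}r_k|\Delta p_k|\qquad(|z|\le L+1). \tag{S.4}
$$

Indeed, $\mathsf M_{j+1}=\check{\mathsf T}_j\mathsf M_j\mathsf T_j^{-1}$, where the transfer matrix $\mathsf T_j$ of the recurrence has determinant $a_j^2$. Hence $h_j\|\mathsf M_{j+1}-I\|\lesssim h_{j-1}\|\mathsf M_j-I\|+h_j|\Delta b_j|+h_{j-1}|\Delta a_j^2|$, and (S.4) follows by iteration.

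**Weighting the truth.** Let $s$ be entire and positive on $\Theta$, with $|s|\asymp1$ on $|z|\le L+2$ and $\int s\,dG_0=1$. Stars refer to $G_*=sG_0$. The extremal property of monic orthogonal polynomials gives $h_j^*\asymp h_j$.

Moreover, $(P_K^*,P_{K-1}^*)$ and $(P_K,P_{K-1})$ are images of each other under analytic matrices bounded on $|z|\le L+1$, uniformly in $K$. This is the argument of Korous (Szegő, 1975, Theorem 7.1.3). Expand $\psi\in\{P_K^*,P_{K-1}^*\}$ with the Christoffel–Darboux kernel of $G_0$, and insert $1=s(x)/s(z)+\{s(z)-s(x)\}/s(z)$. The first part gives zero or a bounded multiple of $P_{K-1}(z)$. The second gives

$$
\frac1{s(z)h_{K-1}}\int\psi(x)\{P_K(z)P_{K-1}(x)-P_{K-1}(z)P_K(x)\}\frac{s(z)-s(x)}{z-x}\,dG_0(x),
$$

whose coefficients are bounded by Cauchy–Schwarz. The converse uses $1/s$. In particular,

$$
|P_K^*|\asymp|P_K|\ \text{ on }\mathcal C,\qquad 1+D_K^*\asymp1+D_K. \tag{S.5}
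$$

At the two endpoints of $\Theta$, the ratio $|P_K^*/P_{K-1}^*|$ equals $L\zeta^*_{2K-1}$ and $L\bar p^*_{2K-2}\bar p^*_{2K-1}$, where $\bar p_0^*=1$. Both are bounded below by A2. Thus $\bar p_k^*\ge c$ for all $k$ and $p_k^*\ge c$ for odd $k$, so that

$$
d_k:=r_k^{-1}L^k\prod_{1\le j<k}p_j^*\bar p_j^*\asymp1,\qquad p_k^*\asymp r_{k+1}/r_k .
$$

**Coordinates.** For a finite measure $\Gamma$ on $\Theta$ with infinite support, write $s\Gamma=T\tilde G$, where $\tilde G$ is a probability measure with canonical moments $p_k$. Put

$$
\nu=\Gamma-G_0,\qquad u_0=T-1,\qquad u_k=r_k(p_k-p_k^*),\qquad x_k=\int e_ks\,d\nu .
$$

Let $F_{s\nu}$ be the transform of $s\nu$. Reset $T,p_1,p_2,\dots$ to their true values in this order. By (S.3), step $j$ changes the transform by $O(|u_j/e_j|)$ on $\mathcal C$. It leaves the moments of order below $j$ unchanged and changes the $j$th by $d_ju_j$. The steps after the $m$th contribute $O(r_{m+1}/|e_m|)$ in total. Cauchy's formula now yields

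$$
|x_k-d_ku_k|\le\sum_{j<k}C^{k-j}|u_j|,\qquad
\Xi(\nu):=\sup_{\mathcal C}|e_mF_{s\nu}|\lesssim\sum_{j\le m}C^{m-j}|u_j|+r_{m+1}. \tag{S.6}
$$

## S.4 The Gaussian likelihood

Let $\mathcal H$ be the Hilbert space of entire functions $S(\theta)=\int g(x)\phi(x-\theta)\,dx$, with norm $\|S\|=\|g\|_{L^2(f_0)}$. Polynomials are dense in $\mathcal H$. Since $f_0(x)/\phi(x)$ lies between $ce^{-L|x|}$ and $e^{L|x|}$, we have

$$
|S(z)|\le Ce^{C|z|^2}\|S\|,\qquad \|\theta^k\|\le C^k\sqrt{k!}.
$$

We identify a signed measure $\nu$ with the element given by $g=f_\nu/f_0$. Then $\langle S,\nu\rangle=\int S\,d\nu$.

For $\xi\in\Theta^m$, let $N(\theta)=\prod_i(\theta-\xi_i)$, and let $\mathcal H_\xi$ consist of the $S$ for which $S/N$ is entire. Let $Ns_\xi$ have minimal norm in $\mathcal H_\xi$ subject to $s_\xi(0)=1$. Denote this norm by $1/\sigma(\xi)$.

**Lemma S.1.**

1. *If $S$ has $k$ zeros in $\Theta$, counted with multiplicity, dividing it by the linear factor of one of them gives an element of $\mathcal H$ of norm at most $C\|S\|/\sqrt k$.*
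2. *For $S\in\mathcal H_\xi$ we have $|S/N|\lesssim\sigma(\xi)\|S\|$ on $\mathcal C$. The function $\log\sigma$ is $C$-Lipschitz for the $\ell^1$ norm, and $C^{-m}\le m^{m/2}\sigma(\xi)\le C^m$.*
3. *For large $m$, $s_\xi$ is positive on $\mathbb R$, $|s_\xi|\asymp1$ on $|z|\le L+2$, and $|s_\xi|\ge C^{-m}$ on $|z|\le\sqrt m/4$.*

*Proof.* Write $f_0'(x)/f_0(x)=\eta(x)-x$. The function $\eta$ is the oracle posterior mean, so $|\eta|\le L$ and $\eta'\ge0$.

On polynomials, multiplication by $\theta-z$ acts on $g$ as $M_zg=(x-z)g-g'$. Its formal adjoint is $M_z^*g=g'+(\eta-\bar z)g$, and $[M_z^*,M_z]=1+\eta'\ge1$. Put $\varrho_z(g)=\|M_zg\|/\|g\|$. The commutator and Cauchy–Schwarz give

$$
\varrho_z(g)\ge1,\qquad \varrho_z(M_zg)^2\ge\varrho_z(g)^2+1 .
$$

Also $\varrho_z(g)$ is 1-Lipschitz in $z$. Apply these facts to $k$ zeros in $\Theta$ in increasing order, so that $z$ moves by at most $L$ in total. For every polynomial $S$ with such zeros we obtain

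$$
\|(\theta-z)S\|\ge\max\{1,\sqrt{k+1}-2L-|z|\}\,\|S\|. \tag{S.7}
$$

Polynomials with finitely many prescribed zeros are dense in the corresponding subspace of $\mathcal H$. Division therefore extends by continuity, which proves part 1.

The reproducing kernel of $\mathcal H$ is $\mathcal K(a,b)=e^{-(a^2+b^2)/2}\int e^{(a+b)x-v(x)}dx$, where $v'(x)=x+\eta(x)$. For vectors $a,b$, let $\mathcal Z(a;b)$ be $\det\{\mathcal K(a_i,b_j)\}$ divided by the two Vandermonde determinants. By the Schur complement formula, the space $\mathcal H_\xi/N$ has reproducing kernel $\mathcal Z(\xi,z;\xi,\bar z')/\mathcal Z(\xi;\xi)$.

Andréief's identity and the formula of Harish-Chandra (1957) and Itzykson and Zuber (1980) give

$$
\mathcal Z(a;b)\propto e^{-\sum_i(a_i^2+b_i^2)/2}\iint\exp\big[\mathrm{tr}\{(\mathrm{diag}\,a+U\,\mathrm{diag}\,b\,U^*)Y\}-\mathrm{tr}\,v(Y)\big]\,dY\,dU .
$$

Here $Y$ is Hermitian and $U$ is Haar unitary. For real arguments the integrand is positive. Integration by parts in $Y_{ii}$ shows that $\partial_{a_i}\log\mathcal Z$ is the mean of $(U\,\mathrm{diag}\,b\,U^*)_{ii}-\eta(Y)_{ii}$ under the normalized integrand. Hence $|\partial_{a_i}\log\mathcal Z|\le L+\max_j|b_j|$, and symmetrically in $b$. For complex arguments,

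$$
|\mathcal Z(a;b)|\le e^{(|\Im a|^2+|\Im b|^2)/2}\mathcal Z(\Re a;\Re b).
$$

These bounds prove the first two claims of part 2. They also show that $s_\xi>0$ on $\mathbb R$ and that $|s_\xi(z)|\le e^{|z|^2/2+2L|z|}$. The lower bound on $\sigma$ follows from $\sigma\ge1/\|N\|$, and the upper bound from Cauchy's formula on $|z|=\sqrt m$.

If $s_\xi(z)=0$, apply (S.7) to $Ns_\xi/(\theta-z)$. Minimality of $Ns_\xi$ gives $|z|\ge\sqrt m-2L-|z|$. Thus $s_\xi$ has no zeros in $|z|<\sqrt m/3$ for large $m$. Harnack's inequality for $\log|s_\xi|$ completes part 3. ∎

**The critical index.** Let $\sigma_k$ be the value of $\sigma$ at the zeros of $e_k$. The zeros of $e_{k+1}$ can be matched to those of $\theta e_k$ with total displacement at most $L$, by interlacing. Lemma S.1 therefore gives

$$
\sigma_{k+1}\asymp\sigma(\text{zeros of }\theta e_k)\lesssim\sigma_k/\sqrt k .
$$

Put $t_k=n^{-1/2}/\sigma_k$. For a constant $c_0\le1$ chosen below, let $m$ be the largest index with $t_m\le c_0r_m$. Then $m\to\infty$ and $m=O(\log n)$. Write

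$$
t=t_m,\qquad\delta=m^{-1/2},\qquad K=\lceil m/2\rceil .
$$

We have $t/t_{m+1}\lesssim\delta$ and $r_{m+1}<t_{m+1}/c_0$.

From now on, $\xi$ lists the zeros of $e_m$ and $s=s_\xi/\int s_\xi\,dG_0$. Expand $e_k$ in the Newton basis for $\xi$. By Cauchy's formula, its coefficient of order $j$ is at most $C^{m-j}$ in modulus. Repeated use of Lemma S.1(1) then gives

$$
\|e_ks\|\lesssim(C\delta)^{m-k}/\sigma_m\qquad(k\le m). \tag{S.8}
$$

Decompose $\nu=\nu_0+\nu_1+\nu_2$ orthogonally along three subspaces: the $m$-dimensional space $\mathcal H_\xi^\perp$, the line through $e_ms$, and the remainder of $\mathcal H_\xi$. The remainder is $\mathcal H_{(\xi,0)}$. For any $S$, the product $\langle S,\nu\rangle$ is the contour integral of $(S/s)F_{s\nu}/(2\pi i)$. Lemma S.1(2) therefore implies

$$
\sqrt n\|\nu_1\|\asymp|x_m|/t,\qquad\|\nu_1+\nu_2\|\lesssim\sigma_m\Xi(\nu),\qquad\sqrt n\|\nu_2\|\lesssim\Xi(\nu)/t_{m+1}. \tag{S.9}
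$$

The numbers $y_k=\langle e_ks,\nu_0\rangle$, $0\le k<m$, are linear coordinates for $\nu_0$. For constants $B,c_1$ and $l\le m$, define

$$
\mathcal D_l=\Big\{(u_k)_{k<l}:\sum_{k<l}B^{l-k}|u_k|\le c_1r_l\Big\},\qquad|u|_B=\sum_{k<m}B^{m-k}|u_k| .
$$

**Lemma S.2.** *There are a large $B$ and a small $c_1$ such that the following holds for large $m$, whatever the coordinates of index at least $l$. On $\mathcal D_l$, the relative errors of $T$, $p_k$ and $\bar p_k$, $k<l$, are $O\{c_1(C/B)^{l-k}\}$, where $T$ has index $0$. The derivative of $(u_k)_{k<l}\mapsto(y_k)_{k<l}$ differs from $\mathrm{diag}(d_k)$ by at most $\inf_kd_k/2$ in the weighted $\ell^1$ operator norm. Its determinant is comparable to $\prod_{k<l}d_k$. In particular, the map is injective and has a Lipschitz inverse.*

*Proof.* The relative errors follow from $p_k^*\asymp r_{k+1}/r_k$. With (S.3)–(S.5), they imply $|e_j\,\partial F_{s\nu}/\partial u_j|\le C$ on $\mathcal C$ for $j<l$. Thus $(\partial x_k/\partial u_j)$ is lower triangular, with entries $O(C^{k-j})$ and diagonal $d_k[1+O\{c_1(C/B)^{l-k}\}]$.

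By (S.8) and (S.9), $\partial(x_k-y_k)/\partial u_j=O\{(C\delta)^{m-k}C^{m-j}\}$. Passing to the weighted norm multiplies entry $(k,j)$ by $B^{j-k}$. The entries below the diagonal of the first matrix become $O\{(C/B)^{k-j}\}$. The entries of the second have absolute sum $O(\delta)$. Both claims about the derivative follow. ∎

**Quadratic expansion.** Write $\Gamma=T'G$. Give $T'$ the independent prior $dT'/T'$, and use the likelihood $e^{-nT'}\prod_if_\Gamma(X_i)$. The posterior of $G$ is unchanged, and that of $T'$ is $\mathrm{Gamma}(n,n)$. Under this prior, $T$ has measure $dT/T$, independently of $\tilde G$, to which Proposition 1 applies.

For every $\pi$, the posterior concentrates on

$$
\mathcal N_n=\{\Gamma:\|f_\Gamma^{1/2}-f_0^{1/2}\|_2\le n^{-4/9}\}.
$$

Indeed, the model has Hellinger entropy $O(\log^2\epsilon)$ at radius $\epsilon$. Its Kullback–Leibler balls have prior mass at least $\exp(-C\log^2\epsilon)$, uniformly for $\alpha$ in a compact set (Ghosal and van der Vaart, 2001). Theorem 2.1 of Ghosal, Ghosh and van der Vaart (2000) gives the rate $n^{-1/2}\log n$. Compactness and identifiability then give the weak consistency used in Section 2.

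For $S\in\mathcal H$ corresponding to $g$, put $Z(S)=n^{-1/2}\sum_i\{g(X_i)-Eg(X_i)\}$. Then $E|Z(S)|^2\le\|S\|^2$. Uniformly on $\mathcal N_n$, the log-likelihood ratio satisfies

$$
\ell_n(\Gamma)=\sum_{i=0}^2\ell(\nu_i)+o_P(1),\qquad\ell(S)=\sqrt nZ(S)-n\|S\|^2/2. \tag{S.10}
$$

To prove this, expand $g=f_\nu/f_0=\sum_k\mu_k\psi_k$, where

$$
\mu_k=\int\theta^kd\nu/\sqrt{k!},\qquad\psi_k=(\phi/f_0)\mathrm{He}_k/\sqrt{k!}
$$

and $\mathrm{He}_k$ is the monic Hermite polynomial. Hypercontractivity gives $\|\psi_k\|_{L^4(f_0)}\le C^{k+1}$. On $\mathcal N_n$, Cauchy–Schwarz and compact support give

$$
|\mu_k|\le C^{k+1}\min\{n^{-4/9},(k!)^{-1/2}\}\le C^{k+1}n^{-2/5}(k!)^{-1/20}.
$$

So $g$ has an envelope of $L^4(f_0)$ norm $O(n^{-2/5})$. The cubic remainder in $\sum_i\log\{1+g(X_i)\}$ is therefore $O_P(n^{-1/5})$. Summing over the products $\psi_j\psi_k$ shows that $\sum_ig(X_i)^2-n\|\nu\|^2=O_P(n^{-3/10})$ uniformly. This proves (S.10).

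## S.5 The posterior distribution

Given the data and $\alpha$, define a reference law $\mathbb Q_n$ under which the following are independent:

- $y$, with Gaussian density proportional to $e^{\ell(\nu_0)}$;
- $p_m$, with density proportional to $\beta_m(p_m)\exp(-cu_m^2/t^2)$ for a small constant $c$;
- $p_{2K}\sim\beta_{2K}$, if $m=2K-1$;
- $\tilde G^{(K)}\sim\mathrm{DP}(\alpha,Q_0)$.

Let $\mathcal A=\{|y|_B\le\delta^{1/2}t,\ |u_m|\le\delta^{-1/2}t\}$. When $u_0=\dots=u_{m-1}=0$, equations (S.6), (S.8) and (S.9) give $|y|_B\lesssim\delta(|u_m|+t/c_0)$. Lemma S.2 and the contraction principle therefore show that each point of $\mathcal A$ determines a unique $u\in\mathcal D_m$, and hence a measure $\Gamma$. It satisfies

$$
|u|_B\lesssim\delta^{1/2}t. \tag{S.11}
$$

**Proposition S.1.** *Assume A1–A3. For every $\varepsilon>0$ there are $c_0$, $C_\varepsilon$ and data events, of probability at least $1-\varepsilon$ for large $n$, on which $\mathbb Q_n(\mathcal A)\to1$ and*

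$$
\mathrm{pr}(\,\cdot\,\cap\mathcal N_n\mid X_{1:n},\alpha)\le C_\varepsilon\mathbb Q_n(\,\cdot\,\cap\mathcal A)+o(1),
$$

*uniformly in $\alpha$.*

*Proof.* **Step 1: the noise.** Let $Z_i$ be the norm of $Z$ restricted to the $i$th subspace, for $i=0,1$. Then $EZ_0^2\le m$ and $EZ_1^2\le1$.

Represent $\nu_2$ as a contour integral of the evaluation kernels of the third subspace, as in (S.9). This gives

$$
\sqrt n|Z(\nu_2)|\le Z_2\,\Xi(\nu)/t_{m+1},\qquad EZ_2\le C,
$$

where $Z_2$ does not depend on $\nu$. By (S.8), the mean $\hat y$ of $y$ under $\mathbb Q_n$ satisfies $E|\hat y|_B\lesssim\delta t$, and $E_{\mathbb Q_n}|y-\hat y|_B\lesssim\delta t$.

Choose $M_0$, depending only on $\varepsilon$, and work on the event that

$$
Z_0\le M_0\sqrt m,\qquad Z_1,Z_2\le M_0,\qquad|\hat y|_B\le M_0\delta t,
$$

and that the remainder in (S.10) is at most one in modulus. Beta laws with parameters in a compact set are uniformly doubling. Hence $u_m/t$ is tight under $\mathbb Q_n$, and $\mathbb Q_n(\mathcal A)\to1$.

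Let $\mathcal B_R=\{\sqrt n\|\nu\|\le R\}\cap\mathcal N_n$. On this set, (S.8) and induction in (S.6) give

$$
|u_k|\lesssim R(C\delta)^{m-k}t\quad(k\le m),\qquad\Xi(\nu)/t_{m+1}\lesssim\delta R+1/c_0. \tag{S.12}
$$

Consequently $\ell_n\le-n\|\nu\|^2/4$ on $\mathcal N_n\setminus\mathcal B_{M\sqrt m}$ for large $n$, where $M$ depends only on $M_0$.

**Step 2: the marginal likelihood.** Let $v_k$ be the standard deviation of $y_k$ given $y_0,\dots,y_{k-1}$ under $\mathbb Q_n$. Put

$$
\Upsilon=e^{-U_K(p^*)}\prod_{k<m}\frac{\beta_k(p_k^*)}{r_kd_k},
$$

with $\beta_0(p_0^*)=1$. By Proposition 1 and Lemma S.2, the prior over $\mathcal D_m$ is comparable to $\Upsilon\,dy$ times the Beta and Dirichlet process laws of the remaining coordinates.

Integrate over the part of $\mathcal A$ where $|u_m|\le t$ and $\sqrt n\|\nu_0\|\le(M_0+2)\sqrt m$. This set lies in $\mathcal N_n$, and $\ell(\nu_1)$ and $\ell(\nu_2)$ are bounded on it. The conditions on $y$ have Gaussian probability tending to one. The marginal likelihood ratio is therefore at least a constant, depending on $\varepsilon$ and $c_0$, times

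$$
\mathcal E=\Upsilon\,e^{Z_0^2/2}\,\beta_m\{|u_m|\le t\}\prod_{k<m}(\sqrt{2\pi}\,v_k).
$$

We also need

$$
v_k\ge C^{-m}\delta^{m-k}t. \tag{S.13}
$$

Consider the divided difference of $S/s$ at $\xi_1,\dots,\xi_{k+1}$, as a functional of $S$. It vanishes on $\mathcal H_\xi$ and on $e_js$ for $j<k$, and it equals one at $e_ks$. Cauchy's formula on $|z|=\sqrt m/4$ and Lemma S.1(3) bound its norm by $C^mm^{-k/2}$. Thus $\sqrt n\,v_k\ge C^{-m}m^{k/2}$, and (S.13) follows from Lemma S.1(2).

**Step 3: contraction.** Write $R=\lambda\sqrt m$ with $\lambda\ge3$, and take $l=\max(0,m-\lceil\log\lambda\rceil)$. Since $t\le C^{m-l}r_l$, (S.12) shows that $(u_k)_{k<l}\in\mathcal D_l$ on $\mathcal B_R$. The corresponding $(y_k)_{k<l}$ lie in an ellipsoid of volume at most $(C\lambda)^m\prod_{k<l}v_k$.

For $l\le k<m$, the prior density is comparable to $\beta_k(p_k^*)$ on the interval $|u_k|\le\delta^{m-k}t$. Doubling and (S.13) show that the larger interval in (S.12) has prior mass at most $(C^mR)^C\beta_k(p_k^*)v_k/r_k$. For $k=m$ its mass is at most $R^C\beta_m\{|u_m|\le t\}$. The oscillation of $U_K$ is $O(m)$. Lemma S.2 now gives

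$$
\mathrm{pr}(\mathcal B_R\mid\alpha)\le(C\lambda)^m(C^mR)^{C(m-l+1)}\mathcal E\le e^{Cm\log^2\lambda}\mathcal E. \tag{S.14}
$$

The likelihood ratio is at most $e^{-m\lambda^2/16}$ on $\mathcal B_R\setminus\mathcal B_{R/2}$ when $R\ge2M\sqrt m$. Enlarge $M$, independently of $c_0$, and sum over dyadic $R$. The posterior mass of $\mathcal N_n\setminus\mathcal B_{M\sqrt m}$ then tends to zero.

**Step 4: comparison.** On $\mathcal B_{M\sqrt m}$, (S.12) gives $|u|_B\lesssim Mt\le Mc_0r_m$. Choose $c_0$ so small that this implies $(u_k)_{k<m}\in\mathcal D_m$. On this set $\ell(\nu_2)$ is bounded and $x_m=d_mu_m+O(Mt)$. Hence $\ell(\nu_1)\le C_\varepsilon-cu_m^2/t^2$.

By doubling, $\int e^{-cu_m^2/t^2}d\beta_m\asymp\beta_m\{|u_m|\le t\}$. Dividing by the bound of Step 2 shows that the posterior restricted to $\mathcal B_{M\sqrt m}$ has bounded density with respect to $\mathbb Q_n$. Since $\mathbb Q_n(\mathcal A)\to1$, the result follows. ∎

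## S.6 Proof of Theorem 1 and Corollary 1

By Proposition S.1, it suffices to work under $\mathbb Q_n$ on $\mathcal A$. This law is absolutely continuous with respect to the prior, so $\tilde G$ is purely atomic. Tildes refer to $\tilde G$. The weights $s$ form a compact family, so we may pass to subsequences along which they converge. Put $w_*=s(0)w$ and

$$
\kappa=\max(t,r_{m+1})/r_m .
$$

Then $a_K^2\lesssim\kappa\lesssim1$, and $\kappa=1$ when $m$ is odd. We apply Lemma 1 on events of probability arbitrarily close to one, on which the $O_P$ terms are bounded and the $o_P$ terms tend to zero.

**Step 1: low moments.** For $i,j<K$, the argument leading to (S.6) gives

$$
\frac{|\int P_iP_js\,d\nu|}{\sqrt{h_ih_j}}\lesssim(C/B)^{m-i-j}\frac{|u|_B}{r_m}.
$$

Sum over $i,j$ and use (S.11). Uniformly over $\deg\psi<K$, we obtain

$$
\int\psi^2d\tilde G=\{1+o(1)\}\int\psi^2dG_* .
$$

The moments of $\tilde G$ therefore converge. The supremum of $\psi(0)^2/\int\psi^2d\tilde G$ tends to $1/w_*$, both over degrees below $K$ and over degrees below $K-1$. Also $\tilde\Sigma_K\asymp\Sigma_K$. Finally $\Sigma_K\to\infty$, because $\int x^2\psi^2dG_0$ can be made arbitrarily small with $\psi(0)=1$.

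**Step 2: the random parameter.** Write $\tilde G^{(K)}=\sum_j\omega_j\delta_{\vartheta_j}$ in stick-breaking form. The series $\sum_jE\omega_j^{1/4}$ converges uniformly for bounded $\alpha$.

The variable $\tilde F^{(K)}(0)=-\sum_j\omega_j/\vartheta_j$ is tight. It is also *uniformly diffuse*: its largest probability on an interval of length $\eta$ tends to zero with $\eta$, uniformly in $\alpha$. This follows by conditioning on everything except $\vartheta_1$.

Let $\bar G$ be obtained from $\tilde G$ by resetting $p_1,\dots,p_{m-1}$ to their true values. The Beta densities in $\mathbb Q_n$ show that $p_{2K}/\kappa$, $1-p_{2K}$, $p_{2K-1}$ and $1-p_{2K-1}$ are bounded away from zero and infinity in probability. For $m=2K$, this uses $p_m-p_m^*=O_P(t/r_m)$ and $\kappa\asymp\max(p_m^*,t/r_m)$.

By (S.2), the variable

$$
\chi=\{\bar b_{K-1}-b^*_{K-1}+\bar\tau(0)\}/\kappa
$$

is a Möbius function of $\tilde F^{(K)}(0)$. Its coefficients are independent of $\tilde F^{(K)}(0)$ and tight, and its determinant is bounded away from zero in probability. Thus $\chi$ is tight and uniformly diffuse, and the denominator in (S.2) at $0$ is bounded away from zero in probability. By (S.11), $\tilde\tau(0)=\bar\tau(0)+o_P(\kappa)$.

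**Step 3: good points.** Choose $j_n\to\infty$ with $j_n\epsilon_n\to0$. Call $\theta\in I_n$ *good* if $|\theta-\vartheta_j|>\omega_j^{1/4}$ for all $j>j_n$. With probability tending to one, $0$ is good and $|\vartheta_j|>2\epsilon_n$ for $j\le j_n$. Uniformly over good points,

$$
\sum_j\frac{\omega_j}{|\theta-\vartheta_j|^3}\le8\sum_j\frac{\omega_j}{|\vartheta_j|^3}+\sum_j\omega_j^{1/4}=O_P(1).
$$

Hence $\tilde\tau$ has vertical boundary values and derivatives at good points. Its divided differences, including the derivatives, satisfy

$$
\tilde\tau[\theta,\theta']=\tilde\tau'(0)+O_P(\kappa\epsilon_n),\qquad0\ge\tilde\tau'(0)=O_P(\kappa). \tag{S.15}
$$

We claim that the other points of $I_n$ have $\tilde G$-mass $o_P(1)$. Resample $\vartheta_j$, keeping all other reference coordinates fixed, and let $F_j$ be the transform of the resulting measure. On $\mathcal C$, the transform $\tilde F^{(K)}$ changes by at most $2\omega_j$. By (S.3), (S.8), (S.9) and Lemma S.2, each $p_k$, $k<m$, then changes by $O(\omega_j)$. These changes alter the Jacobi matrix by $O(\omega_j^{1/2})$ in operator norm.

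For fixed $p_1,\dots,p_{2K}$ and $\Im z>0$, the map $F^{(K)}(z)\mapsto F(z)$ preserves the lower half-plane. The resolvent identity and the Schwarz–Pick lemma therefore give

$$
|\tilde F(z)-F_j(z)|\lesssim\omega_j^{1/2}(\Im z)^{-2}+\omega_j(\Im z)^{-3}
$$

for bounded $z$. Taking $z=\vartheta_j+i\omega_j^{1/4}$ yields

$$
\tilde G\{\theta:|\theta-\vartheta_j|\le\omega_j^{1/4}\}\le2\omega_j^{1/4}|\Im F_j(z)|+C\omega_j^{1/4}.
$$

The location $\vartheta_j$ has bounded density and is independent of $F_j$ and $\omega_j$. The expectation of the right side is thus $O(E\omega_j^{1/4})$. Summing over $j>j_n$ proves the claim.

**Step 4: reduction to a finite rule.** The function $\Phi=\tilde P_K/\tilde P_{K-1}$ has derivative at least one in each gap between the zeros of $\tilde P_{K-1}$. By (S.2), a good point is an atom exactly when $\Phi(\theta)=\tilde\tau(\theta)$, and then

$$
\tilde G(\{\theta\})=\frac{\tilde h_{K-1}}{\tilde P_{K-1}(\theta)^2\{\Phi'(\theta)-\tilde\tau'(\theta)\}}. \tag{S.16}
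$$

By (S.15), each gap contains at most one good atom. The zeros themselves are not good atoms.

Apply Lemma 1 to the Gauss rule of $\tilde G$ with $K-1$ nodes. Apart from two nodes, its mass in $I_n$ vanishes. The Chebyshev–Markov–Stieltjes inequalities bound the $\tilde G$-mass of the closed interval between two nodes by the weight of the nodes it contains. Up to vanishing mass, $I_n$ is therefore covered by two nodes and at most six gaps. It follows that at most six good atoms carry mass $w_*+o_P(1)$.

Let $\hat\tau$ be the affine function interpolating $\tilde\tau$ at the two heaviest good atoms. If there is only one, use the tangent. Replacing $\tilde\tau$ by $\hat\tau$ in the first formula of (S.2) defines a probability measure $\hat H$ with $K$ atoms, the zeros of

$$
\hat N=\tilde P_K-\hat\tau\tilde P_{K-1}.
$$

Indeed, this operation changes only $\tilde b_{K-1}$ and divides $\tilde a_{K-1}^2$ by $1-\hat\tau'$, which lies between $1/2$ and $O_P(1)$. By Step 1, Lemma 1 applies to $\hat H$, and $\Sigma(\hat H)\asymp_P\Sigma_K$.

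By (S.15) and (S.16), the selected atoms have the same masses under $\hat H$ as under $\tilde G$, up to factors $1+o_P(1)$. If both masses stay positive, Lemma 1 shows that their sum is $w_*+o_P(1)$. If the second vanishes, the first is $w_*+o_P(1)$, because boundedly many atoms carry the mass. In both cases the two largest masses of $\tilde G$ and $\hat H$ in $I_n$ agree asymptotically. Removing the weight $s$ gives

$$
w_{1,n},\ w_{2,n}=\frac w2\Big[1\pm\{1+4w_*\Lambda(\hat H)\}^{-1/2}\Big]+o_P(1). \tag{S.17}
$$

This proves part 1.

**Step 5: the criterion.** Apply (S.4) to $\bar G$ and $\tilde G$, and use (S.11) and (S.15). We obtain

$$
\hat N=\gamma_1P_K^*-\kappa\gamma_2P_{K-1}^*,\qquad\gamma_1(0)=1+o_P(1),\qquad\gamma_2(0)=\chi+o_P(1), \tag{S.18}
$$

with $\gamma_1'(0),\gamma_2'(0)=O_P(1)$. Since $\chi$ is tight and uniformly diffuse,

$$
1+\Big|\frac{\hat N'(0)}{\hat N(0)}\Big|\asymp_P1+D(\kappa),\qquad
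D(\kappa)^2=\frac{P_K^{*\prime}(0)^2+\kappa^2P_{K-1}^{*\prime}(0)^2}{P_K^*(0)^2+\kappa^2P_{K-1}^*(0)^2}.
$$

The function $D$ is monotone, and changing $\kappa$ by a bounded factor changes it by a bounded factor. Equation (S.5) gives $1+D(1)\asymp1+D_K$. With the recurrence, it also gives $1+D(a_K^2)\asymp1+D_{K+1}$. Therefore

$$
1+D(\kappa)\gtrsim1+\min(D_K,D_{K+1}).
$$

Suppose that $\Lambda_K(0)\to0$. Since $\Sigma_K$ increases to infinity, it follows that $\Lambda(\hat H)\to0$. Then $w_{1,n}\to w$ by (S.17).

Conversely, for each $K$ choose $n$ with $t_{2K-1}/r_{2K-1}\sim K^{-1/4}$. For every fixed $c_0$, the critical index is eventually $2K-1$, so $\kappa=1$. Along the indices where $\Lambda_K(0)$ is bounded below, $\Lambda(\hat H)$ is bounded below in probability. Along those where $\Lambda_K(0)\to\infty$, we have $\Lambda(\hat H)\to\infty$. Equation (S.17) proves parts 2 and 3. ∎

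**Proof of Corollary 1.** By weak consistency, $f_G(X_i)/f_0(X_i)\to1$. Outside shrinking neighbourhoods of sufficiently many atoms of $G_0$, the largest atom of $G$ is arbitrarily small with probability tending to one. Thus $\mathrm{sim}(G)$ is asymptotically the sum defining $\mathrm{sim}(G_0)$, with each $w^2$ replaced by $w_{1,n}^2+w_{2,n}^2$. Theorem 1 gives the two bounds and the necessity of the criterion.

For sufficiency, the same argument gives convergence of the probability that any fixed set of observations shares one parameter. These probabilities, together with conditional independence and inclusion–exclusion, determine the law of the partition. ∎

## S.7 Proof of Theorem 2

Let $\hat P_k=P_k/\sqrt{h_k}$ and $v_k=\hat P_k(0)$, so that $\sum_kv_k^2=1/w$. The Christoffel–Darboux identity gives

$$
(P_K'P_{K-1}-P_KP_{K-1}')(0)=h_{K-1}\sum_{k<K}v_k^2\in[h_{K-1},h_{K-1}/w]. \tag{S.19}
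$$

By Cauchy–Schwarz, $\Lambda_K(0)\le\Sigma_K(a_K^2v_K^2+v_{K-1}^2)^2$. It suffices to prove that $v_l^4\Sigma_{l+1}\to0$. Write $G_1=G_0-w\delta_0$.

In case 1, put $\Psi_l(z)=\int\hat P_l(x)(z-x)^{-1}dG_0(x)$. Orthogonality gives $\int\hat P_k\hat P_l(z-x)^{-1}dG_0=\hat P_k(z)\Psi_l(z)$ for $k\le l$. Bessel's inequality then yields

$$
|\Psi_l(z)|^2\sum_{k\le l}|\hat P_k(z)|^2\le y^{-2},\qquad y=\Im z .
$$

For $|\Re z|\le y$, separating the atom gives

$$
|\Im\Psi_l(z)|\ge\frac{w|v_l|}{2y}-\Big\{\int\frac{y^2}{|z-x|^4}dG_1(x)\Big\}^{1/2}.
$$

The last term tends to zero with $y$, by the assumption on $G_1$. Take $y=M|v_l|$ for a fixed $M$, ignoring the indices with $v_l=0$. For large $l$ we obtain $\sum_{k\le l}|\hat P_k(z)|^2\le16/(wv_l)^2$.

The polynomials have real zeros, so their moduli increase with $|\Im z|$. The bound therefore holds throughout the square of half-side $y$ centred at $0$. Cauchy's estimate gives $v_l^4\Sigma_{l+1}\le16/(wM)^2$, and $M$ is arbitrary.

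In case 2, let $\lambda_l=\min\{\int\psi^2dG_1:\psi(0)=1,\ \deg\psi<l\}$. Comparison with Legendre polynomials gives $\lambda_l\asymp1/l$ and $\Sigma_l\lesssim l^3$. By Korous's theorem, the orthonormal polynomials of $G_1$ are bounded at $0$. Hence $\lambda_l-\lambda_{l+1}\lesssim l^{-2}$, and

$$
v_l^2=(w+\lambda_{l+1})^{-1}-(w+\lambda_l)^{-1}\lesssim l^{-2}.
$$

Thus $v_l^4\Sigma_{l+1}=O(1/l)$. ∎

## S.8 Proof of Theorem 3

**The threshold.** For $\rho<1/4$, Theorem 2(1) applies to every atom.

For general $\rho$, consider the measure $\sum_i\varrho^i\delta_{4^{-i}}$. Its monomials have Gram matrix $(1-z_az_b)^{-1}$, where $z_a=\varrho^{1/2}4^{-a}$. By Cauchy's determinant formula, the squared distance of monomial $a$ from the other monomials of degree at most $j$ is

$$
\frac1{1-z_a^2}\prod_{0\le b\le j,\ b\ne a}\Big(\frac{z_a-z_b}{1-z_az_b}\Big)^2 .
$$

For $a=0$ this is asymptotic to $C(\varrho)\varrho^j$. For $a=j$ it is comparable to $\varrho^j4^{-j(j-1)}$. Separating even and odd polynomials in (2), and using $\varrho=\rho,\rho/4,\rho/16$, gives

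$$
v_{2j}^2\asymp\rho^j,\qquad\Sigma_{2j}=\Sigma_{2j+1}\asymp(4/\rho)^j,\qquad h_{2j-1}\asymp\rho^j4^{-(j-1)^2},\qquad a_{2j}^2\lesssim4^{-j}.
$$

Here $v_k$ is as in Section S.7. Parity and (S.19) imply

$$
\Lambda_{2j+1}(0)\ge w^2v_{2j}^4\Sigma_{2j+1}\gtrsim(4\rho)^j .
$$

Corollary 1 proves the first assertion.

**An arbitrary prior on $\alpha$.** Let $\rho>1/4$, $K=2j$ and $m=4j$. Choose $n$ with $t_m/r_m\sim C'4^{-j}$, where $C'$ is large enough that $t_m/r_m\ge\max(a_K^2,p_m^*)$. For every fixed $c_0$, the index $m$ is eventually critical. Moreover,

$$
\kappa\asymp4^{-j},\qquad\log n\asymp m^2,\qquad t\le e^{-cm^2}.
$$

Work on the data event from the proof of Proposition S.1.

Choose $[\alpha_1,\alpha_2]\subset(0,\infty)$ with positive $\pi$-mass. For $\alpha$ in this interval, (S.13) gives $\mathcal E\ge n^{-Cm}$. The likelihood bound following (S.12) therefore confines the posterior to $\mathcal B_R$ with $R=\log n$. Since $Rt/r_m\to0$, all points of this set satisfy $(u_k)_{k<m}\in\mathcal D_m$ and $\prod_{1\le k\le m}p_k\le C^mRt$.

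For $\alpha\ge\max(1,\alpha_2)$, each Beta density is at most $e^{C\alpha}p^{\alpha-\alpha_2}$ times its counterpart at any $\alpha'\in[\alpha_1,\alpha_2]$. Proposition 1 and the interval bounds used in (S.14) give

$$
\mathrm{pr}(\mathcal B_R\mid\alpha)\le e^{C\alpha m}(Rt)^{\alpha-\alpha_2}e^{Cm^2}\mathcal E(\alpha').
$$

The likelihood ratio is at most $e^{Cm}$ on $\mathcal N_n$, with $C$ depending on $M_0$, and $t\le e^{-cm^2}$. Hence the posterior mass of $\{\alpha>\bar\alpha\}$ vanishes for some finite $\bar\alpha$.

On $\mathcal B_R$, the proof of Proposition S.1 is uniform over $0<\alpha\le\bar\alpha$. Indeed, we may take $l=m$ in every shell, so doubling is needed only for $\beta_m$. The interval $|u_m|\le t$ contains $p_m=0$, and $\beta_m([0,x])\asymp x^\alpha$ uniformly in this range of $\alpha$.

Under $\mathbb Q_n$ we now have $p_m=O_P(\kappa)=o_P(1)$. The denominator in (S.2) thus tends to one, and $\chi$ is tight. These are the only conclusions of Step 2 of Section S.6 needed for (S.17) and (S.18). The remaining estimates there are uniform for bounded $\alpha$.

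By symmetry $s$ is even, so $P_{K-1}^*(0)=P_K^{*\prime}(0)=0$. Equation (S.19) for $G_*$ gives $|P_{K-1}^{*\prime}(0)/P_K^*(0)|\lesssim\Sigma_K$. Consequently

$$
\Lambda(\hat H)^{-1/2}=O_P(\Sigma_K^{-1/2}+\kappa\Sigma_K^{1/2})=O_P\{(\rho/4)^{j/2}+(4\rho)^{-j/2}\}=o_P(1).
$$

The conclusion follows from (S.17). ∎

## S.9 Proof of Theorem 4

The locations are distinct outside a meagre set. It suffices to show that, for every $i$ and $M$, the condition $\sup_{K\ge M}\Lambda_K(\theta_i^0)>M$ holds on a dense open set.

Approximate any point of the space by a measure with $K-2\ge\max(i,M)$ distinct atoms, and translate so that $\theta_i^0=0$. Add atoms of mass $r$ at $\pm r$ and renormalize. Write $x_j,\lambda_j$ for the resulting nodes and weights. Then $P_K(x)=x(x^2-r^2)g(x)$, where $g$ is fixed and $g(0)\ne0$. Moreover,

$$
\frac{P_{K-1}(x)}{P_K(x)}=\sum_j\frac{\mu_j}{x-x_j},\qquad\mu_j\propto\frac1{\lambda_jP_K'(x_j)^2},\qquad\sum_j\mu_j=1 .
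$$

As $r\to0$, the coefficients at $\pm r$ are $1/2+O(r)$, the one at $0$ is of order $r$, and the others are $O(r^5)$. Hence

$$
|P_{K-1}(0)|\asymp r^3,\qquad|P_{K-1}'(0)|+|P_K'(0)|=O(r^2).
$$

Testing with the polynomial $xg(x)$ gives $\Sigma_K\gtrsim r^{-3}$. Thus $\Lambda_K(0)\gtrsim1/r$.

At a measure with at least $K$ atoms, $\Lambda_K$ is a continuous function, with values in $[0,\infty]$, of the evaluation point and finitely many moments. It therefore remains larger than $M$ on an open set of nearby measures with all weights positive. A countable intersection completes the proof. ∎
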